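# A Nichols algebra model for equivariant quantum K-theory of flag varieties, and a counterexample in the bracket algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirillov and Maeno realized $K(G/B)$ inside a Nichols–Woronowicz algebra for the classical types and $G_2$. Lenart and Maeno extended this to $K_T(G/B)$ in all types. We construct a flat deformation of that Nichols algebra and realize the equivariant *quantum* K-ring in it. This works in all types, over $\mathbb Z$, and without completing or inverting the Novikov variables. In type $A$ the result already holds in the quantum Fomin–Kirillov quadratic algebra. We also disprove, for every $n\ge3$, Kirillov and Maeno's conjecture that their theorem lifts to the bracket algebra of type $B_n$.

## 1. Introduction

### 1.1. Previous results

Let $G$ be a simply connected complex simple group of rank $n$. We write $\Phi$ for its roots, $\alpha_i$ for the simple roots, $\varpi_i$ for the fundamental weights, $P$ for the weight lattice and $W$ for the Weyl group. Put $\rho=\sum\varpi_i$ and $R=R(T)=\bigoplus_{\mu\in P}\mathbb Ze^\mu$, so that $R(G)=R^W$.

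Let $\mathcal B$ be the Nichols algebra over $\mathbb Q$ with generators $x_\alpha=-x_{-\alpha}$ $(\alpha\in\Phi)$ and braiding $\Psi(x_\alpha\otimes x_\beta)=x_{s_\alpha\beta}\otimes x_\alpha$. Let $\mathcal B_{\mathbb Z}$ be the subring generated by the $x_\alpha$.

* Bazlov [Ba] embedded $H^*(G/B)$ in $\mathcal B$, following Fomin and Kirillov [FK]. A model for quantum cohomology, in a twisted tensor square of $\mathcal B$, is given in [KM2].
* Kirillov and Maeno [KM] embedded $K(G/B)$ in $\mathcal B$ for the classical types and $G_2$. In type $A$ they embedded it in the Fomin–Kirillov algebra. They conjectured that in type $B$ it embeds in the bracket algebra [KM, Conjecture 4.7].
* The strongest K-theoretic model I know is that of Lenart and Maeno [LM], which gives $K_T(G/B)$ in all types.

The quantum case was left open. In type $A$, [KM, Remark 3.18] asserts the non-equivariant statement without proof and poses the equivariant one as a problem. Type $B$ is raised in [KM, Remark 4.2(b)]. A quantization in all types is anticipated in [LM], but to my knowledge it has not appeared.

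Since then, Lenart, Naito and Sagaki [LNS], building on Kato [Ka], have proved a Chevalley formula for $QK_T(G/B)$, which we use. That formula describes operators on a module of rank $|W|$. It does not by itself give relations in a Nichols algebra, for which this module is in general far from faithful.

### 1.2. New results

Let $\Lambda=\mathbb Z[Q_1,\dots,Q_n]$, and write $Q^\xi=\prod Q_i^{d_i}$ for $\xi=\sum d_i\alpha_i^\vee$. Let $F$ be the free $\Lambda$-algebra on the $x_\alpha$ with $\alpha>0$, and put $x_{-\alpha}=-x_\alpha$. Grade $F=\bigoplus_{u\in W}F_u$ by $\deg x_\alpha=s_\alpha$.

The quantum Bruhat operators of [BFP] make $M=\bigoplus_{w\in W}\Lambda[w]$ a right $F$-module. For $\alpha>0$,

$$
[w]x_\alpha=\begin{cases}[ws_\alpha]&\text{if }\ell(ws_\alpha)=\ell(w)+1,\\ Q^{\alpha^\vee}[ws_\alpha]&\text{if }\ell(ws_\alpha)=\ell(w)+1-2\langle\rho,\alpha^\vee\rangle,\\0&\text{otherwise.}\end{cases}
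$$

Let $\varphi(a)$ be the coefficient of $[e]$ in $[e]a$. Put $\delta(\gamma,\beta)=\pm1$ if $\beta=\pm\gamma$, and $0$ otherwise. The braided derivatives are the $\Lambda$-linear maps

$$
\partial_\gamma(x_{\beta_1}\cdots x_{\beta_d})=\sum_k\delta(\gamma,s_{\beta_1}\cdots s_{\beta_{k-1}}\beta_k)\,x_{\beta_1}\cdots\widehat{x_{\beta_k}}\cdots x_{\beta_d}.
$$

Define

$$
I=\{a\in F:\ \varphi(\partial_{\gamma_1}\cdots\partial_{\gamma_k}a)=0\text{ for all }k\ge0\text{ and all }\gamma_j\in\Phi\},\qquad \mathcal B_Q=F/I .
$$

**Theorem 1.** *The submodule $I$ is a $W$-graded two-sided ideal that annihilates $M$. The algebra $\mathcal B_Q$ is free over $\Lambda$, and $\mathcal B_Q/(Q_1,\dots,Q_n)=\mathcal B_{\mathbb Z}$. In $\mathcal B_Q$,*

$$
x_{\alpha_i}^2=Q_i,\qquad x_\alpha^2=0\quad(\alpha>0\text{ not simple}).\tag{1}
$$

For a $W$-graded quotient $E$ of $F$, let $E[X]=\bigoplus_{\mu\in P}X^\mu E$, where $aX^\mu=X^{u\mu}a$ for $a\in E_u$. The subring $\mathbb Z[X]^W\cong R(G)$ is central.

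Let $r_{\beta,k}$ be the reflection of $P\otimes\mathbb R$ in the hyperplane $H_{\beta,k}=\{\langle\cdot,\beta^\vee\rangle=k\}$, and let $A_\circ$ be the fundamental alcove. Let $\Gamma=(A_0,\dots,A_m)$ be a gallery of adjacent alcoves whose $j$-th step crosses $H_{\beta_j,k_j}$ in the direction of $\beta_j$. Following [LP, LM], put

$$
C_\Gamma=(1-X^{k_1\beta_1}x_{\beta_1})\cdots(1-X^{k_m\beta_m}x_{\beta_m}).
$$

For $\lambda\in P$, choose a minimal gallery $\Gamma$ from $A_\circ$ to $A_\circ+\lambda$ and set

$$
Y^\lambda=C_\Gamma X^\lambda,\qquad \Theta^\lambda=(1-x_{\beta_1})\cdots(1-x_{\beta_m}).
$$

The ring $(QK_T(G/B),\star)$ is free over $R[[Q]]$ on the opposite Schubert classes $\mathcal O^w$. Let $QK_T^{\rm pol}(G/B)=\bigoplus_wR[Q]\,\mathcal O^w$, and define $QK^{\rm pol}(G/B)$ similarly. These are subrings [ACT, Ka].

**Theorem 2.** *The following hold in $\mathcal B_Q[X]$, for every $G$.*

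**(a)** *The element $Y^\lambda$ does not depend on the minimal gallery. With $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$,*

$$
Y^\lambda Y^\mu=\prod_i(1-Q_i)^{(|\lambda_i|+|\mu_i|-|\lambda_i+\mu_i|)/2}\;Y^{\lambda+\mu}.
$$

**(b)** *The $Y^\lambda$ form a $\Lambda$-basis of a commutative subalgebra $\mathcal S$ that contains $\mathbb Z[X]^W$. This subalgebra is the polynomial ring over $\mathbb Z$ in the $2n$ elements $Y^{\varpi_i},Y^{-\varpi_i}$.*

**(c)** *The algebra $R\otimes_{R(G)}\mathcal S$ embeds in $R\otimes_{R(G)}\mathcal B_Q[X]$. There is an isomorphism of $R[Q]$-algebras*

$$
R\otimes_{R(G)}\mathcal S\xrightarrow{\ \sim\ }QK_T^{\rm pol}(G/B),\qquad Y^{\varpi_i}\mapsto e^{\varpi_i}(1-\mathcal O^{s_i}).
$$

**(d)** *The $\Theta^\lambda$ generate a $\Lambda$-subalgebra of $\mathcal B_Q$ isomorphic to $QK^{\rm pol}(G/B)$.*

At $Q=0$ one recovers the models of [KM] and [LM], up to sign conventions.

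The quantum Fomin–Kirillov algebra $\mathcal E_N^q$ is the $\Lambda$-algebra on generators $x_{ij}=-x_{ji}$, with relations (1) and

$$
x_{ij}x_{kl}=x_{kl}x_{ij},\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0
$$

for distinct indices. The next theorem solves the problem in [KM, Remark 3.18].

**Theorem 3.** *For $G=SL_N$, Theorem 2 holds with $\mathcal E^q_N$ in place of $\mathcal B_Q$.*

The corresponding lift fails in type $B$, already for $Q=0$.

**Theorem 4.** *Let $n\ge3$ and $x,y\in\mathbb Q^\times$. In the bracket algebra $\mathcal{BE}(B_n)$, the elements $\Theta_j=\Theta_j^{B_n}(x,y)$ of [KM] satisfy*

$$
\prod_{j=1}^n(1+\Theta_jz)(1+\Theta_j^{-1}z)\neq(1+z)^{2n}.
$$

*Thus [KM, Conjecture 4.7] is false.*

## 2. Proof of Theorem 1

From the definition, $\partial_\gamma F_u\subset F_{s_\gamma u}$, and

$$
\partial_\gamma(ab)=\partial_\gamma(a)\,b+a\,\partial_{u^{-1}\gamma}(b)\qquad(a\in F_u).\tag{2}
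$$

We first realize these derivatives as commutators on $M$.

The module $M[Q^{-1}]$ has a $\mathbb Z$-basis of elements $v=Q^\xi[w]$, where $\xi$ runs over the coroot lattice. We call them *vertices* and put $|v|=\ell(w)+2\langle\rho,\xi\rangle$. Identify $v$ with the element $wt_\xi$ of the affine Weyl group. Left multiplication by the reflection in the affine root $(\beta,k)$ is then

$$
\sigma_{\beta,k}\,v=Q^{\xi+kw^{-1}\beta^\vee}[s_\beta w].
$$

The affine root $(\beta,k)$ is positive if $k>0$, or if $k=0$ and $\beta>0$. Let $\theta$ be the highest root, and put $\alpha_0=-\theta$ and $s_0=s_\theta$. The simple affine roots are $(\alpha_0,1)$ and $(\alpha_i,0)$ for $i\ge1$. Call their reflections $\sigma_0,\dots,\sigma_n$.

We need three standard facts. Recall that $\ell(s_\gamma)\le2\langle\rho,\gamma^\vee\rangle-1$ for $\gamma>0$ [BFP].

(i) *For positive $(\beta,k)$, we have $|\sigma_{\beta,k}v|>|v|$ if and only if $w^{-1}\beta>0$.* Put $\gamma=w^{-1}\beta$. The difference is $\ell(ws_\gamma)-\ell(w)+2k\langle\rho,\gamma^\vee\rangle$. For $k>0$ the last term dominates, and for $k=0$ this is the usual length criterion.

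(ii) *We have $|\sigma_iv|=|v|\pm1$.* Only $i=0$ needs proof. For a root $\beta\neq\pm\theta$, the number $\mathbf 1_{s_\theta\beta<0}-\mathbf 1_{\beta<0}$ equals $\langle\beta,\theta^\vee\rangle$. For $\beta=\pm\theta$ it equals $\langle\beta,\theta^\vee\rangle\mp1$. Summing over $\beta\in w\Phi^+$ gives $\ell(s_\theta w)-\ell(w)=2\langle w\rho,\theta^\vee\rangle\mp1$, as required.

(iii) *For $\alpha>0$, the element $vx_\alpha$ is the sum of those vertices $v'=\sigma_{w\alpha,k}v=Q^{\xi+k\alpha^\vee}[ws_\alpha]$, $k\in\mathbb Z$, for which $|v'|=|v|+1$.* Indeed, the length bound forces $k\in\{0,1\}$. We call $v\to v'$ an edge with label $\alpha$.

Fix $i\in\{0,\dots,n\}$. Call $v$ *ascending* if $w^{-1}\alpha_i>0$, and *descending* otherwise. Define a $\Lambda$-linear operator $E_i$ by $E_iv=\sigma_iv$ for descending $v$ and $E_iv=0$ for ascending $v$. The next lemma is an operator form of the diamond property of the quantum Bruhat graph; compare [LNSSS].

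**Lemma 2.1.** *For $v=Q^\xi[w]$ and $a\in F$,*

$$
E_i(va)-(E_iv)a=v\,\partial_{w^{-1}\alpha_i}(a).
$$

*Proof.* By (2), it suffices to take $a=x_\alpha$ with $\alpha>0$. Consider an edge $v\to v'$. If both ends are ascending, or both are descending, then (i) and (ii) show that $\sigma_iv\to\sigma_iv'$ is an edge with the same label.

Suppose that $v$ is ascending and $v'$ is descending. We claim that $v'=\sigma_iv$. Write $v'=\sigma_{\beta,k}v$ with $(\beta,k)$ positive, so that $w^{-1}\beta>0$. If $(\beta,k)$ were not the $i$-th simple affine root, its image under $\sigma_i$ would be positive. Then (i) would give $|\sigma_iv'|>|\sigma_iv|$. But $|\sigma_iv'|=|v|$ and $|\sigma_iv|=|v|+1$. This proves the claim.

For ascending $v$, it follows that $E_i(vx_\alpha)$ equals $v$ if $\alpha=w^{-1}\alpha_i$, and $0$ otherwise.

For descending $v$, the terms of $E_i(vx_\alpha)$ cancel the ascending terms of $(\sigma_iv)x_\alpha$. The only possible descending term of the latter is $v$. It occurs exactly when $\alpha=-w^{-1}\alpha_i$. ∎

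**Lemma 2.2.** *If every $\partial_\gamma a$ annihilates $M$, then $a$ acts on $M$ as the scalar $\varphi(a)$.*

*Proof.* The annihilator of $M$ is $W$-graded, since $[w]F_u\subset\Lambda[wu]$. So we may assume $a\in F_u$ and write $[w]a=c_w[wu]$. By Lemma 2.1, the action of $a$ commutes with $E_0,\dots,E_n$. Let $Z=\{w:c_w\ne0\}$.

Draw an arrow $w\to s_iw$ whenever $w^{-1}\alpha_i>0$, for $0\le i\le n$. In that case $E_i[s_iw]$ is a unit multiple of $[w]$. Hence $c_w\neq0$ implies $c_{s_iw}\ne0$, so no arrow leaves $Z$.

Choose $m_i>0$ with $\sum_{i=0}^nm_i\alpha_i=0$. Give the arrow $w\to s_iw$ the positive weight $m_i\operatorname{ht}(w^{-1}\alpha_i)$. At each $w$, outflow minus inflow is $\sum_im_i\operatorname{ht}(w^{-1}\alpha_i)=0$. Therefore no arrow enters $Z$ either, and $Z$ is empty or all of $W$.

Suppose $Z=W$. For $i\ge1$ we have $E_i[e]=0$, hence $E_i[u]=0$. This forces $u=e$. Commutation with $E_i$ now gives $c_w=c_{s_iw}$ for all $w$ and $i$. ∎

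**$I$ is an ideal.** Let $I'$ be the set of $a\in F$ such that $a$ and all its iterated derivatives annihilate $M$. It is $W$-graded, and by (2) it is a two-sided ideal. Clearly $I'\subset I$.

We prove $I\subset I'$ by induction on word length. If $a\in I$, then each $\partial_\gamma a$ lies in $I$, hence in $I'$. By Lemma 2.2, $a$ acts as $\varphi(a)=0$. So $a\in I'$.

**Flatness.** Let $\Delta$ be the braided coproduct of $F$ for which the $x_\alpha$ are primitive. We use two standard facts about Nichols algebras (see [Ba, §§2–3]).

* For $\gamma>0$, the element $\partial_\gamma a$ is the coefficient of $x_\gamma$ in the first factor of $\Delta a$. Coassociativity therefore gives $\Delta\partial_\gamma=(\partial_\gamma\otimes1)\Delta$.
* The $\partial_\gamma$ descend to $\mathcal B$. An element of $\mathcal B$ vanishes if and only if it and all its iterated derivatives have zero constant term.

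Let $\pi:F\to\Lambda\otimes\mathcal B_{\mathbb Z}$ be the projection, and put $\omega=(\pi\otimes\varphi)\Delta$. Then $\omega$ commutes with every $\partial_\gamma$, and the constant term of $\omega(a)$ is $\varphi(a)$. Hence $\ker\omega=I$.

For a word $a$, the element $\omega(a)$ is $\pi(a)$ plus terms of smaller length. So $\omega$ is surjective, and $\mathcal B_Q\cong\Lambda\otimes\mathcal B_{\mathbb Z}$ as $\Lambda$-modules. This module is free, since each graded piece of $\mathcal B_{\mathbb Z}$ is finitely generated and torsion-free.

Modulo the $Q_i$, the functional $\varphi$ is the counit, so $\omega\equiv\pi$. Thus $\mathcal B_Q/(Q)=\mathcal B_{\mathbb Z}$ as rings.

**Squares.** The definition of $I$ gives the following criterion.

> **(V)** A subgroup of $\mathcal B_Q$ that is stable under all $\partial_\gamma$ and is killed by $\varphi$ is zero.

Since $\partial_\gamma(x_\alpha^2)=0$ for all $\gamma$, criterion (V) gives $x_\alpha^2=\varphi(x_\alpha^2)$. This is (1). ∎

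## 3. Proof of Theorem 2(a) and (b)

For $a\in E[X]$, write $a=\sum_{u\in W}a_u$ and

$$
a_u=\sum_{\mu\in P}X^\mu a(t_\mu u),\qquad a(t_\mu u)\in E_u,
$$

where $t_\mu$ denotes translation by $\mu$.

Fix a gallery $\Gamma$ as in §1.2 and put $r_j=r_{\beta_j,k_j}$. For $J=\{j_1<\dots<j_s\}$, put $r_J=r_{j_1}\cdots r_{j_s}$ and $x_J=x_{\beta_{j_1}}\cdots x_{\beta_{j_s}}$. The linear part of $r_J$ is $\deg x_J$. Expanding the product gives

$$
C_\Gamma X^\lambda=\sum_J(-1)^{|J|}X^{r_J(\lambda)}x_J,\qquad C_\Gamma(g)=\sum_{J:\,r_J=g}(-1)^{|J|}x_J.\tag{3}
$$

Let $\chi_{\gamma,k}(A)$ be $1$ if $\langle\cdot,\gamma^\vee\rangle>k$ on the alcove $A$, and $0$ otherwise. The key point is that $C_\Gamma$ satisfies linear differential equations that depend only on the ends of $\Gamma$.

**Lemma 3.1.** *For every gallery $\Gamma=(A_0,\dots,A_m)$,*

$$
\partial_\gamma C_\Gamma(g)=\sum_{k\in\mathbb Z}\bigl(\chi_{\gamma,k}(A_0)-\chi_{\gamma,k}(r_{\gamma,k}\,gA_m)\bigr)\,C_\Gamma(r_{\gamma,k}\,g).
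$$

*Proof.* For $K\subset\{1,\dots,m\}$, consider the folded gallery $A^K_j=r_{K\cap[1,j]}A_j$, as in [LP]. It runs from $A_0$ to $r_KA_m$. It stays in place at each step $j\in K$, and crosses one wall at every other step.

The terms of $\partial_\gamma C_\Gamma(g)$ are indexed by pairs $(J,j)$ with $j\in J$ and $r_J=g$. Put $K=J\setminus\{j\}$. The term is nonzero only if step $j$ of $A^K$ crosses some $H_{\gamma,k}$. In that case $r_J=r_{\gamma,k}r_K$, and the term equals

$$
(-1)^{|K|}\bigl(\chi_{\gamma,k}(A^K_{j-1})-\chi_{\gamma,k}(A^K_j)\bigr)\,x_K .
$$

Fix $k$ and $K$ with $r_K=r_{\gamma,k}g$. The sum over $j$ telescopes, and the formula follows. ∎

Say that $E$ has the *braid property* if $C_\Gamma=C_{\Gamma'}$ in $E[X]$ whenever $\Gamma$ and $\Gamma'$ are the two minimal galleries between opposite alcoves around a face of codimension two.

**Lemma 3.2.** *$\mathcal B_Q$ has the braid property.*

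*Proof.* By Lemma 3.1, the differences $C_\Gamma(g)-C_{\Gamma'}(g)$ span a subgroup that is stable under all $\partial_\gamma$.

In the plane normal to the face, either gallery crosses lines at monotonically varying angles, with total variation less than $\pi$. For nonempty $J$, the map $r_J$ is therefore a reflection, or a rotation through an angle strictly between $0$ and $2\pi$. So $\deg x_J\ne e$ and $\varphi(x_J)=0$. Hence $\varphi$ kills all the differences, and (V) applies. ∎

**Lemma 3.3.** *Let $E$ be a $W$-graded quotient of $F$ that satisfies (1) and has the braid property. Then Theorem 2(a) holds in $E[X]$. Moreover,*

$$
(Y^\lambda)_e\in X^\lambda+\sum_{\mu\in\lambda+\mathbb Z\Phi,\ \|\mu\|<\|\lambda\|}X^\mu E_e.\tag{4}
$$

*Proof.* By Tits's solution of the word problem for Coxeter groups, two minimal galleries with the same ends are related by braid moves. So $Y^\lambda$ is well defined.

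By the same theorem, any gallery can be made minimal by braid moves and deletions of back-and-forth steps. A back-and-forth step across $H_{\beta,k}$ contributes

$$
(1-X^{k\beta}x_\beta)(1+X^{k\beta}x_\beta)=1-x_\beta^2 .
$$

This is $1-Q_i$ if $\beta=\pm\alpha_i$, and $1$ for all other roots.

We have $X^\lambda C_{\Gamma'}X^{-\lambda}=C_{\Gamma'+\lambda}$. So $Y^\lambda Y^\mu=C_{\Gamma''}X^{\lambda+\mu}$, where $\Gamma''$ is the concatenation of the gallery for $\lambda$ with the translated gallery for $\mu$. It crosses hyperplanes $H_{\alpha_i,k}$ a total of $|\lambda_i|+|\mu_i|$ times. A minimal gallery does so $|\lambda_i+\mu_i|$ times. Braid moves preserve this count, which proves the product formula.

For (4), use the minimal gallery traced by the segment from a generic point $p\in A_\circ$ to $p+\lambda$. Suppose that $J\neq\emptyset$ and $\deg x_J=e$. Then $r_J$ is a translation by an element of $\mathbb Z\Phi$. Folding the segment at the crossings in $J$ gives a broken line of length $\|\lambda\|$ from $p$ to $p+r_J(\lambda)$. It has a corner, so $\|r_J(\lambda)\|<\|\lambda\|$. Now apply (3). ∎

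This proves Theorem 2(a). For (b), let $\mathcal S'$ be the set of all $a\in\mathcal B_Q[X]$ such that

$$
\partial_\gamma a(g)=\sum_k\bigl(\chi_{\gamma,k}(A_\circ)-\chi_{\gamma,k}(r_{\gamma,k}\,gA_\circ)\bigr)\,a(r_{\gamma,k}\,g)\tag{5}
$$

for all $\gamma>0$ and $g\in P\rtimes W$. Since $Y^\lambda(g)=C_\Gamma(gt_{-\lambda})$, Lemma 3.1 shows that $Y^\lambda\in\mathcal S'$.

We rewrite (5). Let $\epsilon=0$ if $u^{-1}\gamma>0$, and $\epsilon=1$ otherwise. Put $h=\langle\mu,\gamma^\vee\rangle-\epsilon$. The element $a(t_\mu u)$ occurs in the equation for $g=t_{s_\gamma\mu+k\gamma}s_\gamma u$ with coefficient $\mathbf 1_{k\le0}-\mathbf 1_{k\le h}$. Also,

$$
\sum_k(\mathbf 1_{k\le0}-\mathbf 1_{k\le h})X^{s_\gamma\mu+k\gamma}=\frac{X^{s_\gamma\mu}-X^{\mu-\epsilon\gamma}}{1-X^{-\gamma}} .
$$

So (5) is equivalent to

$$
\partial_\gamma a_{s_\gamma u}=\frac{s_\gamma a_u-X^{-\epsilon\gamma}a_u}{1-X^{-\gamma}}\qquad(\gamma>0,\ u\in W).\tag{6}
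$$

Here $\partial_\gamma$ acts only on the factor $\mathcal B_Q$, and the operations on the right act only on the factor $\mathbb Z[X]$. The equations (6) are linear over $\Lambda[X]^W$, and $1\in\mathcal S'$. Hence $\mathbb Z[X]^W\subset\mathcal S'$.

Extend $\varphi$ coefficientwise to a map $\mathcal B_Q[X]\to\Lambda[X]$. It kills $a_u$ for $u\ne e$.

**Proposition 3.4.** *The map $\varphi:\mathcal S'\to\Lambda[X]$ is an isomorphism of $\Lambda[X]^W$-modules, and the $Y^\lambda$ form a $\Lambda$-basis of $\mathcal S'$.*

*Proof.* Suppose that $a\in\mathcal S'$ and $\varphi(a)=0$. The span of the $a(g)$ is killed by $\varphi$, and by (5) it is stable under the derivatives. So $a=0$ by (V).

By (4), the elements $\varphi(Y^\lambda)$ are unitriangular with respect to the $X^\lambda$. Only finitely many weights have norm below a given bound, so they form a $\Lambda$-basis of $\Lambda[X]$. Both assertions follow. ∎

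Thus $\mathcal S=\mathcal S'\supset\mathbb Z[X]^W$. Finally, consider the polynomial ring

$$
\mathbb Z[y_i^+,y_i^-]=\Lambda[y_i^+,y_i^-]/(y_i^+y_i^--1+Q_i).
$$

It is spanned over $\Lambda$ by the monomials that contain no product $y_i^+y_i^-$. By (a), the assignment $y_i^\pm\mapsto Y^{\pm\varpi_i}$ defines a $\Lambda$-algebra map that sends these monomials bijectively to the basis $\{Y^\lambda\}$. It is therefore an isomorphism onto $\mathcal S$. This proves (b). ∎

## 4. Proof of Theorem 2(c) and (d)

Identify $R\otimes M$ with $K_T(G/B)[Q]$ by $[w]=\mathcal O^w$, so that $[e]=1$. The rule $[w]X^\mu=e^{w\mu}[w]$ makes it a right module over $R\otimes_{R(G)}\mathcal B_Q[X]$.

Let $L_i=e^{\varpi_i}(1-\mathcal O^{s_i})$. This is the class of the homogeneous line bundle that restricts to $e^{w\varpi_i}$ at the fixed point $w$. Put $L^\lambda=\prod L_i^{\lambda_i}$, using the *classical* product. We use two published results.

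**Borel presentation** [KK]. The map $R\otimes_{R(G)}\mathbb Z[X]\to K_T(G/B)$ given by $X^\lambda\mapsto L^\lambda$ is an isomorphism.

**Quantum Chevalley formula** [LNS]. For a minimal gallery from $A_\circ$ to $A_\circ+\varpi_i$,

$$
\mathcal O^{s_i}\star\mathcal O^w=\mathcal O^w-e^{-\varpi_i}\sum_J(-1)^{|J|}e^{w\,r_J(\varpi_i)}\,[w]x_J .
$$

In the notation of [LNS], the sets $J$ with $[w]x_J\neq0$ are the $w$-admissible subsets. For these, $[w]x_J=Q^{\operatorname{down}(w,J)}\mathcal O^{\operatorname{end}(w,J)}$ and $w\,r_J(\varpi_i)=-\operatorname{wt}(w,J)$. By (3), the formula says

$$
[w]\,Y^{\varpi_i}=L_i\star\mathcal O^w.\tag{7}
$$

Define $\iota:R\otimes_{R(G)}\mathcal S\to K_T(G/B)[Q]$ by $\iota(a)=[e]a$.

**$\iota$ is multiplicative.** Extend the action $R[[Q]]$-linearly to $QK_T(G/B)$. The class $L_i$ is invertible modulo $Q$, hence $\star$-invertible. By (7) and part (a), $Y^{-\varpi_i}$ acts as quantum multiplication by $1-Q_i$ times the $\star$-inverse of $L_i$. By part (b), every $a\in R\otimes_{R(G)}\mathcal S$ therefore acts as quantum multiplication by some class. That class must be $[e]a$.

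**$\iota$ is bijective.** We claim that, for $a\in\mathcal S$,

$$
\iota(a)=\varphi(a)\big|_{X^\mu\mapsto L^\mu}.\tag{8}
$$

Write $[e]a_u=c_u[u]$ with $c_u\in R[Q]$. Then $c_e$ is $\varphi(a)$ with $X^\mu$ replaced by $e^\mu$.

For $i\ge1$ and $b\in F$, Lemma 2.1 gives $E_i([e]b)=[e]\,\partial_{\alpha_i}b$. Combining this with (6), we obtain

$$
c_{s_iu}=\frac{s_ic_u-c_u}{1-e^{-\alpha_i}}\qquad\text{whenever }\ell(s_iu)>\ell(u),
$$

where $s_i$ acts on $R$ and fixes the $Q_j$. This recursion determines every $c_u$ from $c_e$, and it does not involve $Q$. Hence $\iota(a)=\kappa(\varphi(a))$, where $\kappa$ is the $\Lambda$-linear extension of an additive map $\mathbb Z[X]\to K_T(G/B)$.

To identify $\kappa$, reduce modulo $Q$. There $\varphi(Y^\lambda)\equiv X^\lambda$, while (7) and part (a) give $\iota(Y^\lambda)\equiv L^\lambda$. So $\kappa(X^\lambda)=L^\lambda$, which proves (8).

By (8), $\iota$ is the composite of $1\otimes\varphi$ with the Borel isomorphism tensored with $\Lambda$. The first map is bijective by Proposition 3.4, so $\iota$ is bijective. Since $\iota$ factors through $R\otimes_{R(G)}\mathcal B_Q[X]$, the embedding assertion also follows. This proves (c).

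For (d), the algebra map $\mathcal B_Q[X]\to\mathcal B_Q$, $X^\mu\mapsto1$, sends $Y^\lambda$ to $\Theta^\lambda$. We obtain maps

$$
\mathbb Z\otimes_{R(G)}\mathcal S\twoheadrightarrow\sum_\lambda\Lambda\Theta^\lambda\xrightarrow{\ a\mapsto[e]a\ }K(G/B)[Q].
$$

Their composite is the specialization of $\iota$ at $e^\mu=1$, so it is a ring isomorphism onto $QK^{\rm pol}(G/B)$. Hence both maps are isomorphisms. ∎

**Corollary 4.1.** *In every type,*

$$
QK_T^{\rm pol}(G/B)\cong R[y_1^+,y_1^-,\dots,y_n^+,y_n^-]\big/(H_i-\mathrm{ch}_i:\ 1\le i\le n),\qquad Q_i=1-y_i^+y_i^- .
$$

*Here $\mathrm{ch}_i$ is the $i$-th fundamental character. The integer polynomial $H_i$ is obtained by expanding $\mathrm{ch}_i(X)$ in the unitriangular basis $\varphi(Y^\lambda)$ and then replacing each $\varphi(Y^\lambda)$ by the monomial $Y^\lambda$.*

This follows from (b), (c), Proposition 3.4 and $R(G)=\mathbb Z[\mathrm{ch}_1,\dots,\mathrm{ch}_n]$. Closed-form presentations were known in types $A$ [MNS] and $C$ [KN].

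## 5. Proof of Theorem 3

Put $E=\mathcal E_N^q$, a $W$-graded quotient of $F$. Its commutation and three-term relations are killed by every $\partial_\gamma$, and they have $W$-degree different from $e$. By (V) they hold in $\mathcal B_Q$. So $E$ surjects onto $\mathcal B_Q$.

We check the braid property for $E$. Around a face of codimension two, each $r_J$ fixes the face, so it is determined by $\deg x_J$. It therefore suffices to check the property after setting $X^\mu=1$. For a face of type $A_1\times A_1$ it is the commutation relation. For a face of type $A_2$ it reads

$$
(1-x_{ij})(1-x_{ik})(1-x_{jk})=(1-x_{jk})(1-x_{ik})(1-x_{ij}).
$$

The quadratic terms agree by the two relations

$$
x_{ij}x_{jk}=x_{jk}x_{ik}+x_{ik}x_{ij},\qquad x_{jk}x_{ij}=x_{ik}x_{jk}+x_{ij}x_{ik}.
$$

Since $x_{jk}^2$ is a scalar, the same relations give

$$
x_{ij}x_{ik}x_{jk}=x_{jk}x_{ij}x_{jk}-x_{jk}^2x_{ik}=x_{jk}x_{ik}x_{ij}.
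$$

So Lemma 3.3 applies to $E$. The $\Lambda$-span $\mathcal S_E$ of the $Y^\lambda$ in $E[X]$ is thus a commutative algebra. It maps isomorphically onto $\mathcal S$, because the images of the $Y^\lambda$ form a basis there.

It remains to prove that $\mathbb Z[X]^W\subset\mathcal S_E$. The ring $\mathbb Z[X]^W$ is generated by the orbit sums of the fundamental weights. So it suffices to show that

$$
d=\sum_{\lambda\in W\varpi_k}(Y^\lambda-X^\lambda)
$$

is zero for each $k$.

The weight $\varpi_k$ is minuscule, so it has minimal norm in $\varpi_k+\mathbb Z\Phi$. By (4), $d_e=0$. Also, $d$ commutes with every $Y^\mu$.

Give the generators $x_{ij}$, $Q_i$ and $X^\mu$ the degrees $1$, $2$ and $0$. The degree-zero part of $Y^\mu$ is $X^\mu$. If $d\neq0$, its lowest homogeneous component $d'$ therefore commutes with every $X^\mu$. This means that $(X^{u\mu}-X^\mu)d'_u=0$ for all $\mu$, which forces $d'_u=0$ for $u\ne e$. As $d'_e=0$ too, we have a contradiction.

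Thus (a) and (b) hold for $E$. The argument of §4 then gives (c) and (d). ∎

## 6. Proof of Theorem 4

### 6.1. Reduction

Write $\bar a=-a$ and $e_{\bar a}=-e_a$. Let $x_{ab}$ and $t_a$ denote the generators attached to the roots $e_a-e_b$ and $e_a$. In the notation of [KM], $x_{ij}=[i,j]$, $x_{i\bar j}=\overline{[i,j]}$ and $t_i=[i]$. The defining relations of $\mathcal{BE}(B_n)$ [KM, Definition 4.1] are all included in the following list.

* **(R1)** Generators square to zero, and generators of orthogonal roots commute.
* **(R2)** $x_{ab}x_{bc}+x_{bc}x_{ca}+x_{ca}x_{ab}=0$ for distinct $|a|,|b|,|c|$.
* **(R3)** $x_{ij}t_i-t_jx_{ij}+t_ix_{i\bar j}+x_{i\bar j}t_j=0$ for distinct $i,j>0$.
* **(R4)** $x_{ij}t_ix_{i\bar j}t_i+x_{i\bar j}t_ix_{ij}t_i+t_ix_{ij}t_ix_{i\bar j}+t_ix_{i\bar j}t_ix_{ij}=0$ for $0<i<j$.
* **(R5)** $x_{ij}t_ix_{i\bar j}t_j=t_jx_{i\bar j}t_ix_{ij}$ for $0<i<j$.

The commuting elements of [KM] are

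$$
\Theta_j=\prod_{i=j-1}^{1}(1-x\,x_{ij})\cdot(1+yt_j)\prod_{i\ne j}(1+x\,x_{i\bar j})\cdot(1+yt_j)\prod_{k=n}^{j+1}(1+x\,x_{jk}).
$$

Killing every generator that involves an index greater than $3$ defines a homomorphism $\mathcal{BE}(B_n)\to\mathcal{BE}(B_3)$. It sends $\Theta_j$ to $\Theta_j$ for $j\le3$, and to $1$ for $j>3$. So it suffices to treat $n=3$.

If the conjectured identity held for $n=3$, substituting $z=-\Theta_1^{-1}$ would give $(\Theta_1-1)^6=0$. The degree-six part of this equation is $\theta_1^6=0$, where

$$
\theta_1=x\,(x_{12}+x_{1\bar2}+x_{13}+x_{1\bar3})+2y\,t_1 .
$$

We will construct a linear functional $\tau$ on $\mathcal{BE}(B_3)$ with

$$
\tau(\theta_1^6)=32\,x^4y^2.\tag{9}
$$

### 6.2. The functional

Let $N$ be the free $\mathbb Q$-algebra on the five letters $2,\bar2,3,\bar3,t$. From now on, $a,b\in\{2,\bar2,3,\bar3\}$ with $|a|\ne|b|$. The group $H=W(B_2)$ of signed permutations of $\{2,3\}$ permutes the letters and fixes $t$.

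For each root $\gamma$ of $H$, define an operator $D_\gamma$ on $N$ by $D_\gamma(fg)=D_\gamma(f)g+s_\gamma(f)D_\gamma(g)$, by $D_\gamma t=0$, and by

$$
\begin{aligned}
D_{ab}&:\quad a\mapsto ab,\quad b\mapsto-ba,\quad \bar b\mapsto\bar b\bar a,\quad\bar a\mapsto-\bar a\bar b,\\
D_a&:\quad a\mapsto at+t\bar a,\quad\bar a\mapsto-\bar at-ta,\quad b,\bar b\mapsto0 .
\end{aligned}
$$

Here $D_{ab}$ belongs to the long root $e_a-e_b$, and $D_a$ to the short root $e_a$. These operators model the twisted adjoint action of [KM1, §2]. They satisfy $hD_\gamma h^{-1}=D_{h\gamma}$ for $h\in H$. A long root preserves the number of $t$'s, and a short root raises it by one.

Let the free algebra on the generators of $\mathcal{BE}(B_3)$ act on $N$ as follows. The generators $x_{1a}$ and $t_1$ act as left multiplication by $a$ and $t$. The generators $x_{ab}$ and $t_a$ act as $D_{ab}$ and $D_a$. This action respects the $W$-grading of $N$ given by $\deg a=s_{e_1-e_a}$ and $\deg t=s_{e_1}$.

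Let $\langle w\rangle$ be the functional that extracts the coefficient of the word $w$. Put

$$
\psi=\sum_{a,b}\langle a\,b\,t\,\bar b\,\bar a\,t\rangle,\qquad \tau(f)=\psi(f\cdot1).
$$

The sum contains eight words, each of $W$-degree $e$. So (9) holds in the free algebra. We must show that $\tau$ kills the ideal of relations.

Let $\mathcal J\subset N$ be the span of all $f\cdot D_{\gamma_1}\cdots D_{\gamma_k}(r)\cdot g$, where $f,g$ are words, $k\ge0$, and $r$ is one of

$$
aa,\qquad tt,\qquad a\bar a-\bar aa,\qquad \varrho_a=(at\bar a+\bar ata)t+t(at\bar a+\bar ata),\qquad D_a(\bar ata).
$$

Then $\mathcal J$ is a two-sided ideal, stable under $H$ and under every $D_\gamma$.

**Lemma 6.1.** $\psi(\mathcal J)=0$.

*Proof.* We compute with the following transposition rule. For each factorization $w=fmg$ in which the two-letter word $m$ occurs with coefficient $c$ in $D_\gamma(l)$, for a letter $l$, the functional $\langle w\rangle D_\gamma$ receives the term $c\,\langle s_\gamma(f)\,l\,g\rangle$. In particular,

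$$
(\langle bt\bar b\rangle+\langle\bar btb\rangle)D_\gamma=0\quad\text{for all }\gamma,\tag{10}
$$

and the same cancellation occurs inside longer words.

Let $\zeta=D_{\gamma_1}\cdots D_{\gamma_k}(r)$. Its $W$-degree preserves the line $\mathbb Re_1$. The degrees of the successive prefixes of $abt\bar b\bar at$ send $e_1$ to

$$
e_1,\ e_a,\ e_b,\ -e_b,\ -e_a,\ -e_1,\ e_1 .
$$

So the only factors of length at least two whose degree preserves $\mathbb Re_1$ are $bt\bar b$, $abt\bar b\bar a$ and the whole word. It therefore suffices to show that $\zeta$ is killed by the three functionals

$$
\langle bt\bar b\rangle+\langle\bar btb\rangle,\qquad \psi_5=\sum_{a,b}\langle abt\bar b\bar a\rangle,\qquad\psi .
$$

*Length 3.* Here $k=1$, and (10) applies.

*Length 5.* Counting $t$'s, we may assume that $r$ is $aa$ or $a\bar a-\bar aa$, so $k=3$. By (10), $\psi_5D_2=0$. Next, $\eta=\psi_5D_{23}$ equals

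$$
\langle2t\bar3\bar2\rangle+\langle32t\bar3\rangle+\langle\bar3t23\rangle+\langle\bar2\bar3t2\rangle-\langle3t\bar2\bar3\rangle-\langle23t\bar2\rangle-\langle\bar2t32\rangle-\langle\bar3\bar2t3\rangle .
$$

In $\eta D_{23}$ these terms cancel in consecutive pairs, and $\eta D_{2\bar3}$ has no terms. Moreover,

$$
\eta D_2=\langle2\bar3\bar2\rangle+\langle32\bar3\rangle-\langle\bar3\bar23\rangle-\langle2\bar3\bar2\rangle-\langle32\bar3\rangle-\langle\bar232\rangle+\langle\bar232\rangle+\langle\bar3\bar23\rangle=0 .
$$

By $H$-symmetry, $\psi_5D_\gamma D_{\gamma'}=0$ for all $\gamma,\gamma'$.

*Length 6.* We may assume $\deg\zeta=e$. Then $\deg r$ fixes $e_1$, so $r$ is $aa$, $tt$ or $\varrho_a$. Every $D_\gamma$ kills $tt$. The previous computation gives $\psi D_\gamma D_{\gamma'}=0$ when both roots are long. Counting $t$'s, this disposes of $\varrho_a$.

It remains to treat $r=aa$ and $k=4$, with two long and two short roots. By (10),

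$$
\psi D_2=\sum_{b=3,\bar3}\bigl(\langle2bt\bar b2\rangle-\langle\bar2bt\bar b\bar2\rangle\bigr),\qquad\psi D_2D_2=\psi D_2D_3=0 .
$$

Put $p_{ab}=\langle atba\rangle+\langle\bar at\bar b\bar a\rangle$ and $q_{ab}=\langle abta\rangle+\langle\bar a\bar bt\bar a\rangle$. The transposition rule gives

$$
\psi D_2D_{23}=p_{2\bar3}-q_{3\bar2},\qquad\psi D_{23}D_2=q_{2\bar3}-p_{23}.\tag{11}
$$

By symmetry, we need only show that these two functionals kill $D_\gamma D_{\gamma'}(aa)$ whenever one root is long and the other is short. Up to sign and the action of $H$, the nonzero elements of this form are

$$
\begin{aligned}
U&=D_3D_{23}(22)=23t2+2t\bar32+3t23+\bar32t\bar3+\cdots,\\
V&=D_{23}D_2(22)=23t2+3t23-\bar2\bar3t\bar2-\bar3t\bar2\bar3+\cdots,
\end{aligned}
$$

where the omitted words begin or end with $t$.

Every $p_{ab}$ and $q_{ab}$ kills $V$, and hence kills its $H$-translates. On $U$, the functionals $q_{23},q_{3\bar2},p_{2\bar3},p_{32}$ take the value $1$, while $q_{2\bar3},q_{32},p_{23},p_{3\bar2}$ take the value $0$. Each element of $H$ preserves or interchanges these two quadruples. Each functional in (11) is a difference of two members of one quadruple, so it kills every $H$-translate of $U$. ∎

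### 6.3. Checking the relations

We show that $\tau(frg)=0$ for every relation $r$ in (R1)–(R5) and all monomials $f,g$. By Lemma 6.1, this holds whenever $r\cdot N\subset\mathcal J$.

**Relations involving the index 1.** The relations (R2) and (R3) act as zero, because they restate the definition of the $D_\gamma$. So do the commutation relations in which only one generator involves the index $1$. The remaining relations in (R1), and the relations (R4) and (R5), act as left multiplication by the listed generators of $\mathcal J$, up to sign.

**Quadratic relations not involving the index 1.** Such a relation $r$ satisfies $(1+\Psi)r=0$. Let $D_r$ be the operator by which it acts. The cross terms in $D_\gamma D_{\gamma'}(fg)$ are

$$
D_\gamma s_{\gamma'}(f)\,D_{\gamma'}(g)+D_{s_\gamma\gamma'}s_\gamma(f)\,D_\gamma(g),
$$

so they cancel in $D_r(fg)$. Thus $D_r$ is a twisted derivation, and it suffices to check that it sends letters into $\mathcal J$. By $H$-symmetry we need only the letter $2$ and the following computations:

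$$
D_{23}^2(2)=233-332,\qquad D_2^2(2)=2tt-tt2,\qquad D_3^2(2)=[D_2,D_3](2)=0,
$$

$$
[D_{23},D_{2\bar3}](2)=2(3\bar3-\bar33)+(3\bar3-\bar33)\bar2,
$$

$$
(D_{23}D_2-D_3D_{23}+D_2D_{2\bar3}+D_{2\bar3}D_3)(2)=(23t-t\bar2\bar3)-(23t+2t\bar3)+(2t\bar3+t\bar2\bar3)=0 .
$$

Here $2$ and $3$ are letters, not scalars. All these elements lie in $\mathcal J$.

**(R4) and (R5) for $(i,j)=(2,3)$.** Suppose that $\tau(frg)\neq0$. Counting letters and $t$'s shows that $f$ and $g$ together consist of two long-root generators. The last generator of $g$ is some $x_{1a}$, because $D_\gamma1=0$.

The total $W$-degree must be $e$. So $\deg r$ is a product of two reflections in long roots, one of which is $s_{e_1-e_a}$. Since $\deg r$ fixes $e_1$, the two reflections coincide, and $\deg r=e$. This excludes (R5), whose degree is $s_{e_2}s_{e_3}$.

For (R4), the case $g=x_{1a}^2$ is covered by $aa\in\mathcal J$. The remaining case is $f=g=x_{1a}$, where we must evaluate $\psi(a\,D_r(a))$ for

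$$
D_r=D_{23}D_2D_{2\bar3}D_2+D_{2\bar3}D_2D_{23}D_2+D_2D_{23}D_2D_{2\bar3}+D_2D_{2\bar3}D_2D_{23}.
$$

This operator is invariant under sign changes of the indices, so we may take $a=2$ or $a=3$.

For $a=3$, the first two summands vanish because $D_2(3)=0$. The last two contribute nothing because $\sum_{b=2,\bar2}\langle bt\bar b\bar3t\rangle D_2=0$, by (10).

For $a=2$, start from the functional $\sum_{b=3,\bar3}\langle bt\bar b\bar2t\rangle$. Composing successively with the factors of the first summand gives

$$
\langle2t\bar3t\rangle,\qquad\langle2\bar3t\rangle,\qquad\langle2t\rangle,\qquad\langle2\rangle .
$$

Composing with the factors of the third summand gives

$$
-\sum_b\langle bt\bar b\bar2\rangle,\qquad-\langle2t\bar3\rangle,\qquad-\langle2\bar3\rangle,\qquad-\langle2\rangle .
$$

The second and fourth summands follow by exchanging $3$ and $\bar3$. The total is $1+1-1-1=0$.

So $\tau$ descends to $\mathcal{BE}(B_3)$, and (9) shows that $\theta_1^6\neq0$. This proves Theorem 4. ∎

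**Remark.** For $x=y=1$, the element $\theta_1$ is the Dunkl element of [KM1]. Its counterpart in the coinvariant algebra of $B_3$ has vanishing sixth power. The algebra $BE(B_n)$ of [KM1] is defined by the same relations without (R5), so it surjects onto $\mathcal{BE}(B_n)$. Equation (9) therefore also shows that the cohomological statement [KM1, Theorem 5.1] does not hold as stated in type $B_n$ for $n\ge3$.

By Bazlov's theorem, $\theta_1^6$ does vanish in $\mathcal B$. It is thus an explicit nonzero element of the degree-six kernel of $\mathcal{BE}(B_3)\to\mathcal B$, whose existence is reported in the introduction of [KM].
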